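\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\Var}{\operatorname{Var}}

\title[Quadratic transport inequalities for fractional SDEs]{Quadratic transport inequalities for elliptic equations driven by fractional Brownian motion}
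\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ solve a uniformly elliptic equation $dX=b(X)dt+\sigma(X)dB$ with $C_b^\infty$ coefficients, driven by a fractional Brownian motion with Hurst parameter $H>1/2$. We prove that the law of $X$ satisfies Talagrand's quadratic transport cost inequality on path space for the uniform norm. The dimension is arbitrary and the vector fields need not commute. In this generality only the transport inequalities of order $q<2$ were known. We obtain a Poincar\'e inequality and dimension-free Gaussian concentration for $X$. We also show that the adapted version of the inequality, proved by Bayraktar and Lim for scalar equations, fails for an explicit elliptic system. Hence the classical inequality cannot be proved with bicausal couplings. The coupling used here slows the solution down in time.
\end{abstract}

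\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the transport inequality
\begin{equation}\label{eq:Tq}
\cW_q(\bP,\mu)\le\sqrt{C\,\cH(\bP|\mu)}\quad\text{for all probability measures $\bP$ on path space.}
\end{equation}
Here $\cW_q$ is the Wasserstein distance of order $q$ for the uniform norm, $\cH$ is the relative entropy, and $\mu$ is the law of the $\R^n$-valued solution of
\begin{equation}\label{eq:fsde}
X_t=\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,\qquad t\in[0,1],
\end{equation}
where $B$ is a $d$-dimensional fractional Brownian motion (fBM) with Hurst parameter $H$. The case $q=2$ is the quadratic transport cost inequality (QTCI) of \citet{Ta}. Unlike the inequalities of lower order, it passes to products with no loss in the constant. It is in fact equivalent to dimension-free Gaussian concentration \citep{Go}.

For Brownian noise, the QTCI is due to \citet{DGW} for the $L^2$ metric, and to \citet{Us} and \citet{Pal} for the uniform metric. These proofs use Girsanov's theorem to represent $\bP$ by an additional drift, and then run both equations with the same noise. \citet{BL} showed that this coupling is bicausal. It therefore gives the stronger \emph{adapted} inequality (AQTCI), in which only bicausal couplings are admitted.

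Much less is known for fractional noise. \citet{Sa} obtained quadratic inequalities for equations that are scalar or have additive noise, and \citet[Section 5]{BL} proved the AQTCI for scalar elliptic equations. In these cases the solution is a Lipschitz function of the noise along Cameron--Martin directions. For general vector fields the Lipschitz constant is an unbounded random variable. \citet{Ri} used its moments to prove \eqref{eq:Tq} for every $q<2$ when $H>1/2$, and \citet{GJ} extended this approach to rougher noise and other costs. The argument relies on H\"older's inequality and does not reach $q=2$. Two further results are related. \citet{BOT} proved a log-Sobolev inequality for the law of $X_t$ at a fixed time, under a geometric condition on the vector fields. \citet{FKLLR} proved quadratic inequalities for the lifted noise, with a cost of Cameron--Martin type. To our knowledge, the QTCI for multidimensional equations with general elliptic multiplicative noise has remained open for every $H>1/2$.

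\subsection{Contributions}

\subsubsection*{The QTCI in every dimension} Theorem \ref{thm:main} establishes the QTCI for \eqref{eq:fsde} whenever $H>1/2$, $b,\sigma\in C_b^\infty$ and $\sigma\sigma^*$ is uniformly positive definite. No condition on Lie brackets and no smallness assumption is imposed. On the way we prove a Poincar\'e inequality on path space (Theorem \ref{thm:poincare}). Together with known results, this determines the range of Hurst parameters: for $H\in(1/4,1)$, all such equations satisfy the QTCI if and only if $H\ge1/2$ (Remark \ref{rmk:range}).

\subsubsection*{Failure of the adapted inequality} Theorem \ref{thm:adapted} gives a smooth, diagonal, uniformly elliptic system in $\R^4$ whose law satisfies no AQTCI, for any $H>1/2$. So the scalar theorem of \citet{BL} does not extend to systems, and no bicausal coupling, in particular not the Girsanov coupling, can prove Theorem \ref{thm:main}. By contrast, for $q=1$ in discrete time the classical and adapted inequalities are equivalent \citep{Park}.

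\subsubsection*{An anticipating coupling} When the noise has a Cameron--Martin component of large norm $R$, the solution can be extremely sensitive to it. There is, however, one perturbation that the dynamics never amplifies: the time change $X\mapsto X_{\lambda\cdot}$ with $\lambda<1$. By self-similarity it lowers the Gaussian energy by an amount of order $(1-\lambda)R^2$. It also lowers the intensity of the noise at small scales, which makes the new law singular with respect to $\mu$. We restore this intensity below a mesh $1/m$, and use ellipticity to keep the solution fixed at the grid points. The nonlinear errors are small if $R\ll m^H$, and the Jacobian is negligible if $m\ll R^2$. Both conditions can be met precisely because $H>1/2$.

This construction is combined with several established ideas. Conditioning on a noisy observation in order to gain convexity is familiar from \citet{El} and \citet{BB}. Patching a local Poincar\'e inequality with a drift towards a central set is the scheme of \citet{BBCG}. The passage from the Poincar\'e inequality to the QTCI treats small and large values of the density separately, as in \citet{CG}, and is close in spirit to the use of enlargements of small sets in \citet{LW}.

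\subsubsection*{Outline} Section \ref{sec:prelim} sets up the notation and a decomposition of paths along a grid. Section \ref{sec:main} proves the Poincar\'e inequality and the QTCI. Section \ref{sec:adapted} treats the adapted inequality. Three standard lemmas are proved in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\cC^n$ for the continuous paths $[0,1]\to\R^n$ starting at $0$, with the uniform norm $|\cdot|_\infty$. Euclidean norms are denoted by $|\cdot|$. The following assumption is in force throughout.

\begin{asmp}\label{asmp}
$H\in(1/2,1)$. The maps $b:\R^n\to\R^n$ and $\sigma:\R^n\to\R^{n\times d}$ are bounded, with bounded derivatives of all orders, and $\sigma\sigma^*\ge\delta I$ for some $\delta>0$.
\end{asmp}

Equation \eqref{eq:fsde} is understood in the sense of Young. Positive constants $c,C$ may change from line to line. They depend only on $H,n,d,b,\sigma$, as does the threshold implied by the words ``for large $m$''. For Lipschitz $F:\cC^n\to\R$ we set
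\[
|\nabla F|(x):=\limsup_{x'\to x}\frac{|F(x')-F(x)|}{|x'-x|_\infty},\qquad \cE(F):=\int|\nabla F|^2\,d\mu .
\]

A coupling $(X,X')$ is \emph{bicausal} if, for each $t$, the path $X$ is conditionally independent of $\cF^{X'}_t$ given $\cF^X_t$, and the same holds with $X$ and $X'$ exchanged. The infimum of $\E|X-X'|_\infty^2$ over all couplings of two laws is $\cW_2^2$, and the infimum over bicausal couplings is $\mathcal{AW}_2^2$. The QTCI and the AQTCI state that $\cW_2^2(\bP,\mu)$, respectively $\mathcal{AW}_2^2(\bP,\mu)$, is at most $C\cH(\bP|\mu)$ for all $\bP$.

It suffices to prove the QTCI and the Poincar\'e inequality when $d=n$. Indeed, let $\Pi:=I-\sigma^*(\sigma\sigma^*)^{-1}\sigma$. The square matrix
\[
\tilde\sigma:=\begin{pmatrix}\sigma&0\\ \Pi&\sigma^*\end{pmatrix}\quad\text{satisfies}\quad |\tilde\sigma(v,w)|^2=|\sigma v|^2+|\Pi v|^2+|\sigma^*w|^2\ge(\delta\wedge1)(|v|^2+|w|^2).
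\]
The process $X$ consists of the first $n$ coordinates of the solution in $\R^{n+d}$ with coefficients $(b,0)$ and $\tilde\sigma$. Both inequalities are preserved by $1$-Lipschitz maps; see \citet[Lemma 2.1]{DGW} for the QTCI. \emph{In all proofs we therefore assume that $d=n$.}

\subsection{The Gaussian space}

Let $\gamma$ be the law of fBM on the space $\Omega$ of continuous paths $[0,\infty)\to\R^n$ starting at $0$, and let $(\fh,\|\cdot\|)$ be its Cameron--Martin space. The dilations $U_\lambda\omega:=\lambda^{-H}\omega_{\lambda\cdot}$, $\lambda>0$, preserve $\gamma$ and are unitary on $\fh$.

If $L\subset\fh$ has finite dimension, the orthogonal projection $P_L$ extends to $\Omega$ through Paley--Wiener integrals. Under $\gamma$, $P_L\omega$ is a standard Gaussian vector in $L$, independent of $\omega-P_L\omega$. Only countably many subspaces and only rational dilations will occur. We may thus replace $\Omega$ by a Borel linear subspace of full measure which contains $\fh$, is invariant under these dilations, and on which the projections are linear and satisfy the same identities as on $\fh$. Put
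\[
\eta:=\frac{2H-1}{4}\in(0,\tfrac14),\qquad \frac1p:=\frac12+\frac\eta2 .
\]
Since $1/H<p<2$, we may also assume that all paths in $\Omega$ have locally finite $p$-variation.

We use two facts about variances. First, let finite-dimensional subspaces $L_k$ increase and have dense union. If $\nu\ll\gamma$ is a probability measure and $f$ is bounded, then
\begin{equation}\label{eq:tail}
\Var_\nu f=\lim_{k}\E^\nu\big[\Var_\nu(f\mid\omega-P_{L_k}\omega)\big].
\end{equation}
This follows from backward martingale convergence, since the conditioning $\sigma$-fields decrease to a $\gamma$-trivial one. Second, we use the inequality of \citet{BrL}, in the form given for convex domains by \citet{BoL}. Let $\nu\propto e^{-\Psi}$ be a probability measure on an open convex subset of $\R^N$, where $\Psi\in C^2$ has a positive definite Hessian. Then for bounded, locally Lipschitz $f$,
\begin{equation}\label{eq:BrL}
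\Var_\nu f\le\int\sup_{v\ne0}\frac{(\partial_vf)^2}{\partial_v^2\Psi}\,d\nu .
\end{equation}

\subsection{Decomposition along a grid}

The letters $m$ and $l$ always denote powers of two. Set
\[
R=R_m:=m^{1/2+\eta},\qquad \kappa:=m^{-\eta},\qquad\text{so that}\qquad R=\kappa m^H,\quad m=\kappa^2R^2,\quad m^{-1/2}\le\kappa^2 .
\]
Let $t_j:=j/m$ be the \emph{grid} and $I_j:=[t_{j-1},t_j]$, $1\le j\le m$, the \emph{cells}. For $u\in(\R^n)^m$, let $\iota u$ be the path that starts at $0$, is affine on $I_j$ with increment $u_j$, and is constant after time $1$. Each path splits uniquely as
\[
\omega=\iota u(\omega)+\beta(\omega),\qquad u_j(\omega):=\omega_{t_j}-\omega_{t_{j-1}},
\]
where $\beta(\omega)$ vanishes on the grid. We write $\beta^j$ for the restriction of $\beta$ to $I_j$, reparametrized affinely by $[0,1]$. Finally, $[\omega]_j$ is the $p$-variation seminorm of $\omega$ on $I_j$, and $[\omega]:=(\sum_j[\omega]_j^2)^{1/2}$.

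Let $V_m$ be the span of the range of $\iota$ and of the elements of $\fh$ that represent the coordinates of $\omega_{t_1},\dots,\omega_{t_m}$. By the next lemma $V_m\subset\fh$. We have $\dim V_m\le2nm$ and $V_m\subset V_{2m}$. With $P_m:=P_{V_m}$, the path $\omega-P_m\omega$ vanishes on the grid. Define
\[
G_m(a):=\{\omega:\ \|P_l\omega\|\le aR_l\text{ for all }l\ge m\}.
\]

\begin{lem}\label{lem:CM}
For $u\in(\R^n)^m$, $h\in\fh$ and $\omega\in G_m(3)$,
\begin{gather}
\|\iota u\|\le Cm^H|u|,\label{eq:iota}\\
\max_j|u_j(h)|+[\beta(h)]\le Cm^{-H}\|h\|,\qquad |u(h)|\le Cm^{-1/2}\|h\|,\label{eq:CM}\\
\max_j|u_j(\omega)|+[\beta(\omega)]\le C\kappa,\qquad [\omega]\le CRm^{-1/2}.\label{eq:good}
\end{gather}
\end{lem}

Ellipticity allows us to prescribe the endpoint of the solution on a cell. Let $\beta:[0,1]\to\R^n$ be a continuous path of finite $p$-variation that vanishes at $0$ and $1$. For $x,u\in\R^n$ and $\tau\in\R$, consider
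\begin{equation}\label{eq:cell}
d\xi_s=\tau b(\xi_s)\,ds+\sigma(\xi_s)\,(u\,ds+d\beta_s),\qquad\xi_0=x .
\end{equation}

\begin{lem}\label{lem:steer}
There are $r_0,r_1>0$ with the following properties. If $|u|,\|\beta\|_{p\text{-var}},|\tau|<r_1$, then $|\xi-x|_\infty\le C(|u|+\|\beta\|_{p\text{-var}}+|\tau|)$. If
\[
r:=|x'-x|+\|\beta\|_{p\text{-var}}+|\tau|<r_0,
\]
then there is exactly one $u=\su(x,x',\beta,\tau)$ with $|u|<r_1$ for which $\xi_1=x'$. Denote the corresponding solution by $\Xi(x,x',\beta,\tau)$. The maps $\su$ and $\Xi$ are smooth, their derivatives of orders one to three are bounded, and
\begin{equation}\label{eq:steer}
\partial_{x'}\su=\sigma(x)^{-1}+O(r),\quad \partial_\beta\su=O(r),\quad \partial_x\Xi_s=(1-s)I+O(r),\quad\partial_{x'}\Xi_s=sI+O(r),
\end{equation}
uniformly in $x$ and $s$.
\end{lem}

Let $\Phi_\lambda(\omega)\in\cC^n$ be the solution of \eqref{eq:fsde} with driver $\omega$ and drift $\lambda b$. Put $\Phi:=\Phi_1$, so that $\mu=\Phi_\#\gamma$. Since the equation is autonomous,
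\begin{equation}\label{eq:dilation}
\Phi_\lambda(\lambda^HU_\lambda\omega)_t=\Phi(\omega)_{\lambda t},\qquad 0<\lambda\le1 .
\end{equation}
Let $m$ be large, $\omega\in G_m(3)$, $0<\lambda\le1$ and $x=\Phi_\lambda(\omega)$. Write $o_j$ for the oscillation of $x$ on $I_j$, and $y_j:=x_{t_j}$. The two lemmas give
\begin{gather}
\max_jo_j\le C\kappa,\qquad\Big(\sum_jo_j^2\Big)^{1/2}\le CRm^{-1/2},\qquad |x|_\infty\le CR,\label{eq:osc}\\
u_j(\omega)=\su(y_{j-1},y_j,\beta^j,\lambda/m),\qquad x_{t_{j-1}+s/m}=\Xi_s(y_{j-1},y_j,\beta^j,\lambda/m).\label{eq:chart}
\end{gather}

\section{QTCI for fractional SDEs}\label{sec:main}

We first show that a function of the solution is nearly determined by local averages of the path. We then construct maps that slow the solution down and spread out the measure. These two ingredients give the Poincar\'e inequality, and a second use of the maps gives the QTCI.

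\subsection{A Poincar\'e inequality at small scales}

Define the linear map $\Gamma:\cC^n\to(\R^n)^m$ by
\[
(\Gamma x)_j:=m^H\int_0^12s\,x_{t_{j-1}+s/m}\,ds .
\]

\begin{prop}\label{prop:local}
Let $m$ be large, let $F:\cC^n\to\R$ be bounded and Lipschitz, and put $f:=F\circ\Phi$. There is a measurable $\phi\ge0$ on $G_m(3)$ with $\int_{G_m(3)}\phi^2d\gamma\le Cm^{-2H}\cE(F)$ such that
\[
|f(\omega)-f(\omega')|\le\phi(\omega)+\phi(\omega')\quad\text{whenever }\omega,\omega'\in G_m(3)\text{ and }|\Gamma\Phi(\omega)-\Gamma\Phi(\omega')|\le1 .
\]
\end{prop}

\begin{rmk}
We use averages rather than point values because $\lambda\mapsto\Gamma(x_{\lambda\cdot})$ is Lipschitz even when $x$ is rough. The asymmetric weight $2s$ ensures that the averages still control the point values.
\end{rmk}

\begin{proof}
\emph{Step 1: coordinates.} Let $\mathcal Z$ be the convex set of pairs $\zeta=(y,\beta)$, where $y\in(\R^n)^m$, $y_0:=0$, the path $\beta\in\Omega$ vanishes on the grid, and $|y_j-y_{j-1}|+[\beta]_j<\sqrt\kappa$ for all $j$. On $\mathcal Z$ define
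\begin{gather*}
u_j:=\su(y_{j-1},y_j,\beta^j,1/m),\qquad\omega:=\iota u+\beta,\qquad x:=\Phi(\omega),\\
J:=\sum_j\log|\det\partial_{x'}\su(y_{j-1},y_j,\beta^j,1/m)| .
\end{gather*}
By induction on $j$, the path $x$ takes the value $y_j$ at $t_j$ and is given by $\Xi$ on each cell. Hence $\zeta\mapsto\omega$ is injective. Its range contains $G_m(3)$, by \eqref{eq:good}, \eqref{eq:osc} and \eqref{eq:chart}.

Dots will denote derivatives along a line in $\mathcal Z$ with direction $(\dot y,\dot\beta)$. Put $a:=|\dot y|+[\dot\beta]$. Summing the bounds of Lemma \ref{lem:steer} over the cells gives
\begin{equation}\label{eq:derivs}
|\dot u|+|\dot x|_\infty+m^{-H}|\Gamma\dot x|\le Ca,\qquad|\ddot u|+m^{-H}|\Gamma\ddot x|+|\ddot J|\le Ca^2 .
\end{equation}
Let $(M\dot y)_j:=\frac13\dot y_{j-1}+\frac23\dot y_j$, so that $|M\dot y|\ge\frac13|\dot y|$. By \eqref{eq:steer},
\[
|m^{-H}\Gamma\dot x-M\dot y|\le C\sqrt\kappa\,|\dot y|+C[\dot\beta].
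\]
We use this bound as it stands, and also integrated along the segment between two points $\zeta,\zeta^0\in\mathcal Z$. For large $m$ it yields
\begin{equation}\label{eq:inverse}
|\dot y|\le C\big(m^{-H}|\Gamma\dot x|+[\dot\beta]\big),\qquad|y-y^0|\le C\big(m^{-H}|\Gamma x-\Gamma x^0|+[\beta-\beta^0]\big).
\end{equation}

\emph{Step 2: a convex domain.} For $z\in(\R^n)^m$ let
\[
S_z:=\{\omega\in G_m(3):|\Gamma\Phi(\omega)-z|\le R\}.
\]
Suppose $\gamma(S_z)>0$, and fix a point of $S_z$ with coordinates $\zeta^0$. Any other point of $S_z$ satisfies $[\beta-\beta^0]\le C\kappa$ by \eqref{eq:good}. Then $|y-y^0|\le C\kappa$ by \eqref{eq:inverse}, and $|u-u^0|\le C\kappa$ by \eqref{eq:derivs}. Since
\begin{equation}\label{eq:Pdiff}
P_m(\omega-\omega^0)=\iota(u-u^0)+P_m(\beta-\beta^0),
\end{equation}
\eqref{eq:iota} gives $\|P_m(\beta-\beta^0)\|\le CR$. So for a suitable constant $C_1$, the convex set
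\[
D:=\{(y,\beta):\ |y-y^0|+[\beta-\beta^0]<C_1\kappa,\ \ \|P_m(\beta-\beta^0)\|<C_1R\}
\]
contains the coordinates of every point of $S_z$. For large $m$ we have $D\subset\mathcal Z$. By \eqref{eq:derivs}, \eqref{eq:Pdiff} and \eqref{eq:iota},
\begin{equation}\label{eq:onD}
\|P_m\omega\|+|\Gamma x-z|\le CR\quad\text{on }D .
\end{equation}

\emph{Step 3: convexity of the potential.} Let $\varphi$ be the standard Gaussian density on $(\R^n)^m$. Let $\nu$ be the normalized restriction of $\varphi(\Gamma\Phi(\omega)-z)\gamma(d\omega)$ to the image of $D$. Take a finite-dimensional $L\supset V_m$, and let $L^\circ$ consist of its elements that vanish on the grid. Then $L=\operatorname{ran}\iota\oplus L^\circ$.

Condition on $\omega-P_L\omega=\omega_*$. The pair $(u,\beta)\in(\R^n)^m\times(\omega_*+L^\circ)$ is an affine coordinate on the fibre $\omega_*+L$. The change of variables $y\mapsto u$ is block triangular, with Jacobian $e^J$. So the conditional law of $\zeta$ under $\nu$ has density proportional to $e^{-\Psi}$ on the open convex set $D\cap\{\beta\in\omega_*+L^\circ\}$, where
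\[
\Psi:=\tfrac12\|P_L\omega\|^2+\tfrac12|\Gamma x-z|^2-J .
\]
Along a line in this set, $\dot\omega=\iota\dot u+\dot\beta\in L$ and $\ddot\omega=\iota\ddot u\in V_m$. Hence
\[
\ddot\Psi=\|\dot\omega\|^2+|\Gamma\dot x|^2+\langle P_m\omega,\iota\ddot u\rangle+\langle\Gamma x-z,\Gamma\ddot x\rangle-\ddot J .
\]
By \eqref{eq:iota}, \eqref{eq:derivs} and \eqref{eq:onD}, the last three terms are bounded in absolute value by $CRm^Ha^2=C\kappa m^{2H}a^2$. On the other hand $\dot\beta=\beta(\dot\omega)$, so \eqref{eq:CM} and \eqref{eq:inverse} give $m^{2H}a^2\le C(\|\dot\omega\|^2+|\Gamma\dot x|^2)$. For large $m$ it follows that
\[
\ddot\Psi\ge\tfrac12\big(\|\dot\omega\|^2+|\Gamma\dot x|^2\big)\ge cm^{2H}|\dot x|_\infty^2 .
\]
The Hessian of $\Psi$ is positive definite, because $\dot\omega\ne0$ in every nonzero direction. Moreover $|\dot f|\le|\nabla F|(x)\,|\dot x|_\infty$. We apply \eqref{eq:BrL} on each fibre and then \eqref{eq:tail}, and obtain $\Var_\nu f\le Cm^{-2H}\int|\nabla F|^2(\Phi)\,d\nu$.

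\emph{Step 4: conclusion.} Let $\bar f(z)$ be the mean of $f$ on $S_z$ for the measure $\varphi(\Gamma\Phi-z)\,d\gamma$, with $\bar f(z):=0$ if $\gamma(S_z)=0$. The mean minimizes the quadratic deviation, so Step 3 implies
\[
\int_{S_z}|f-\bar f(z)|^2\varphi(\Gamma\Phi-z)\,d\gamma\le Cm^{-2H}\int_\Omega|\nabla F|^2(\Phi)\,\varphi(\Gamma\Phi-z)\,d\gamma .
\]
Let $\varphi_\omega(z):=\varphi(\Gamma\Phi(\omega)-z)\mathbf 1_{\{|\Gamma\Phi(\omega)-z|\le R\}}$ and
\[
\phi(\omega)^2:=2\int|f(\omega)-\bar f(z)|^2\varphi_\omega(z)\,dz .
\]
Integrating the previous bound in $z$ gives the required estimate for $\int\phi^2d\gamma$.

Two standard Gaussian laws whose centres are at distance at most $1$ have common mass at least $0.6$. Since $R^2/m\to\infty$, the truncation removes a mass that tends to $0$. So for $\omega,\omega'$ as in the statement, the measure $\min(\varphi_\omega,\varphi_{\omega'})\,dz$ has mass at least $1/2$. The triangle inequality in $L^2$ of this measure, applied to $(f(\omega)-\bar f)-(f(\omega')-\bar f)$, finishes the proof.
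\end{proof}

\subsection{Slowing down the solution}

The next proposition replaces a noise of reduced intensity by a noise of full intensity that produces almost the same solution.

\begin{prop}\label{prop:restore}
Let $m$ be large, $\lambda\in[1/2,1]$, $\theta:=\lambda^H$ and $\epsilon:=1-\theta$. Let $Q$ be an orthogonal projection in $\fh$ of rank at most $2nm$, let $q\ge0$, and set
\[
S:=\{\omega\in G_m(1):\ q\le\|Q\omega\|\le R\}.
\]
There is a measurable map $T:S\to G_m(3)$, equal to the identity if $\lambda=1$, such that
\begin{gather}
\Big(\sum_j\sup_{I_j}|\Phi(T\omega)-\Phi_\lambda(\theta\omega)|^2\Big)^{1/2}\le C\epsilon\kappa,\label{eq:Tclose}\\
T_\#(\gamma|_S)\le\exp\big(C\epsilon\kappa R^2-\epsilon q^2/4\big)\,\gamma .\label{eq:Tdensity}
\end{gather}
\end{prop}

\begin{proof}
Note that $(1-\lambda)/2\le\epsilon\le1-\lambda\le1/2$. Write $P:=P_m$ and
\[
A:=P+(1-P)Q(1-P),\qquad L:=V_m+\operatorname{ran}Q .
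\]
The operator $A$ is symmetric, has range in $L$, and is the identity on $V_m$. Since $1-A=(1-P)(1-Q)(1-P)$, we have $0\le A\le1$, and every path $(1-A)\omega$ vanishes on the grid.

\emph{Construction.} Let $\omega=\iota u+\beta\in S$, and let $y_j:=\Phi_\lambda(\theta\omega)_{t_j}$. By \eqref{eq:chart},
\begin{equation}\label{eq:old}
\theta u_j=\su(y_{j-1},y_j,\theta\beta^j,\lambda/m).
\end{equation}
Put $v:=\epsilon(1-A)\omega=\epsilon(1-A)\beta$. This path vanishes on the grid, so $v=\epsilon(\beta-\beta(A\omega))$. As $\|A\omega\|\le3R$, Lemma \ref{lem:CM} gives $[v]\le C\epsilon\kappa$. Define
\begin{equation}\label{eq:new}
\tilde\beta:=\theta\beta+v=(1-\epsilon A)\beta,\qquad\tilde u_j:=\su(y_{j-1},y_j,\tilde\beta^j,1/m),\qquad T\omega:=\iota\tilde u+\tilde\beta .
\end{equation}
The solution $\Phi(T\omega)$ has the same grid values $y$. By Lemma \ref{lem:steer}, it differs from $\Phi_\lambda(\theta\omega)$ on $I_j$ by at most $C([v]_j+\epsilon/m)$. This proves \eqref{eq:Tclose}.

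Let $g:=\tilde u-\theta u$. On the segment between the arguments in \eqref{eq:old} and \eqref{eq:new} we have $r\le C\kappa$. So $\partial_\beta\su=O(\kappa)$ there, and $|g_j|\le C(\kappa[v]_j+\epsilon/m)$. Thus $|g|\le C\epsilon\kappa^2$. Using \eqref{eq:iota} we get
\begin{equation}\label{eq:Tform}
T\omega=\omega-\epsilon A\omega+\iota g,\qquad\|\iota g\|\le C\epsilon\kappa R .
\end{equation}
In particular $\|T\omega-\omega\|\le2R$ for large $m$, so $T\omega\in G_m(3)$.

\emph{The Jacobian.} The map $T$ is injective. Indeed, $\tilde\beta$ determines $\beta$, the solution $\Phi(T\omega)$ determines $y$, and \eqref{eq:old} then determines $u$. By \eqref{eq:Tform}, $T$ preserves each fibre $\omega+L$. Within a fibre, the formulas above define a smooth map on a neighbourhood of $S$.

In the coordinates $(\beta,u_1,\dots,u_m)$ its differential is block triangular, since $y_j$ depends only on $\beta,u_1,\dots,u_j$. The first diagonal block is the restriction of $1-\epsilon A$ to $L^\circ$, the elements of $L$ that vanish on the grid. Its eigenvalues lie in $[\theta,1]$, and $\dim L^\circ\le4nm$. By \eqref{eq:old} and \eqref{eq:new}, the other diagonal blocks are
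\[
\frac{\partial\tilde u_j}{\partial u_j}=\theta\,\partial_{x'}\su(y_{j-1},y_j,\tilde\beta^j,1/m)\,\big(\partial_{x'}\su(y_{j-1},y_j,\theta\beta^j,\lambda/m)\big)^{-1}=\theta\,(I+O(\epsilon\kappa)).
\]
Hence $|\det DT|\ge e^{-C\epsilon m}\ge e^{-C\epsilon\kappa R^2}$.

\emph{The energy.} Let $h:=P_L\omega$, so that $P_LT\omega=(1-\epsilon A)h+\iota g$. We have
\[
\|(1-\epsilon A)h\|^2\le\|h\|^2-\epsilon\langle Ah,h\rangle,\qquad\langle(1-\epsilon A)h,\iota g\rangle=\theta\langle P\omega,\iota g\rangle,
\]
and
\[
\langle Ah,h\rangle=\|P\omega\|^2+\|Q(1-P)\omega\|^2\ge\tfrac12\|Q\omega\|^2\ge\tfrac12q^2 .
\]
With \eqref{eq:Tform} this gives $\|P_LT\omega\|^2-\|h\|^2\le-\epsilon q^2/2+C\epsilon\kappa R^2$. On each fibre, the image of the restricted Gaussian measure has density
\[
\exp\big(\tfrac12\|P_LT\omega\|^2-\tfrac12\|h\|^2\big)\big/|\det DT(\omega)|
\]
at the point $T\omega$, relative to the Gaussian measure. Integrating over the fibres proves \eqref{eq:Tdensity}.
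\end{proof}

We now choose the mesh according to the size of the noise. Define
\begin{gather*}
\Lambda_m:=[1/2,1]\cap m^{-3}\mathbb Z,\qquad N_m(\omega):=\max_{\lambda\in\Lambda_m}\|P_mU_\lambda\omega\|,\\
K_m:=\{N_l\le R_l\text{ for all }l\ge m\},\qquad\Sigma_m:=K_m\setminus K_{m/2}.
\end{gather*}
The sets $K_m$ are convex and increase with $m$, and $U_\lambda K_m\subset G_m(1)$ for all $\lambda\in\Lambda_m$. The seminorms $N_m$ also increase with $m$. On $\Sigma_m$ we have $N_{m/2}>R_{m/2}\ge R/2$, and therefore
\begin{equation}\label{eq:shell}
R/2\le N_m\le R\quad\text{on }\Sigma_m .
\end{equation}
A chi-squared tail bound gives $\gamma(N_m\ge R/2)\le m^32^{nm}e^{-R^2/16}$, which is at most $e^{-cR^2}$ for large $m$. Hence $\gamma(K_m)\to1$. By \eqref{eq:osc} we also obtain $\int|x|_\infty^2\,d\mu<\infty$.

\begin{cor}\label{cor:slow}
For large $m$ and $\lambda\in\Lambda_m$ there are measurable maps $\Theta_\lambda,\Theta^0_\lambda:\Sigma_m\to G_m(3)$, with $\Theta_1^0=\mathrm{Id}$, such that
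\begin{equation}\label{eq:Thetadensity}
(\Theta_\lambda)_\#(\gamma|_{\Sigma_m})\le m^3e^{-(1-\lambda)R^2/64}\,\gamma,\qquad(\Theta^0_\lambda)_\#(\gamma|_{\Sigma_m})\le e^{C\kappa(1-\lambda)R^2}\,\gamma .
\end{equation}
If $\omega\in\Sigma_m$, $x=\Phi(\omega)$ and $\omega'\in\{\Theta_\lambda\omega,\Theta_\lambda^0\omega\}$, then
\begin{equation}\label{eq:Thetaclose}
|\Phi(\omega')-x_{\lambda\cdot}|_\infty\le C\kappa,\qquad|\Gamma\Phi(\omega')-\Gamma(x_{\lambda\cdot})|\le C(1-\lambda)R .
\end{equation}
\end{cor}

\begin{proof}
Let $\Theta_\lambda^0:=T\circ U_\lambda$, where $T$ is given by Proposition \ref{prop:restore} with $Q=0$ and $q=0$.

To define $\Theta_\lambda$, split $\Sigma_m$ into at most $m^3$ pieces, on each of which the maximum $N_m$ is attained at a fixed $\lambda'\in\Lambda_m$. On such a piece use $T\circ U_\lambda$ with $Q:=U_{\lambda/\lambda'}P_mU_{\lambda'/\lambda}$ and $q:=R/2$. This is allowed by \eqref{eq:shell}, because $\|QU_\lambda\omega\|=N_m(\omega)$.

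Since $U_\lambda$ preserves $\gamma$, the bounds \eqref{eq:Thetadensity} follow from \eqref{eq:Tdensity}, summed over the pieces. The bounds \eqref{eq:Thetaclose} follow from \eqref{eq:dilation} and \eqref{eq:Tclose}.
\end{proof}

\subsection{Poincar\'e inequality on path space}

\begin{thm}\label{thm:poincare}
Under Assumption \ref{asmp}, there is $C_P<\infty$ such that $\Var_\mu F\le C_P\,\cE(F)$ for every bounded Lipschitz $F:\cC^n\to\R$.
\end{thm}

\begin{proof}
Let $f:=F\circ\Phi$, and write $\|\cdot\|_2$ for the norm of $L^2(\gamma)$.

\emph{Step 1: the speed of the averages.} Let $m$ be large, $\omega\in\Sigma_m$ and $x=\Phi(\omega)$. We claim that, for $\lambda,\lambda'\in[1/2,1]$,
\begin{equation}\label{eq:speed}
|\Gamma(x_{\lambda\cdot})-\Gamma(x_{\lambda'\cdot})|\le Cm^{H+1/2}R\,|\lambda-\lambda'| .
\end{equation}
We may assume $|\lambda-\lambda'|\le1/m$. Write $\Gamma(x_{\lambda\cdot})_j=m^H\int x_t\pi_{j,\lambda}(t)\,dt$, where $\pi_{j,\lambda}$ is a probability density that is affine on its support $\lambda I_j$. Then $\|\pi_{j,\lambda}-\pi_{j,\lambda'}\|_{L^1}\le Cm|\lambda-\lambda'|$. This difference has integral zero and is supported in an interval of length at most $2/m$. So the $j$-th component of the left side of \eqref{eq:speed} is at most $Cm^{H+1}|\lambda-\lambda'|$ times the sum of $o_i$ over the cells that meet this interval. Each interval meets boundedly many cells, and each cell meets boundedly many intervals. The claim now follows from \eqref{eq:osc}.

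\emph{Step 2: the sets $\Sigma_m$.} Let $\lambda_*$ be the largest element of $\Lambda_m$ with $(1-\lambda_*)R^2/64\ge5\log m$. Then $1-\lambda_*\le CR^{-2}\log m$. Choose $1=\lambda_0>\lambda_1>\dots>\lambda_N=\lambda_*$ in $\Lambda_m$ so that the right side of \eqref{eq:speed} is at most $1/2$ for consecutive terms. Since $m^{H+1/2}R=o(m^3)$, this can be done with
\[
N\le1+Cm^{H+1/2}R\,(1-\lambda_*)\le Cm^H\kappa\log m .
\]
For $\omega\in\Sigma_m$, put $\omega_i:=\Theta^0_{\lambda_i}\omega$ for $0\le i<N$, and $\omega_N:=\Theta_{\lambda_*}\omega$. Thus $\omega_0=\omega$.

We have $(1-\lambda_*)R\to0$. So for large $m$, \eqref{eq:Thetaclose} gives $|\Gamma\Phi(\omega_i)-\Gamma\Phi(\omega_{i+1})|\le1$. Proposition \ref{prop:local} yields
\[
|f(\omega)|\le|f(\omega_N)|+2\sum_{i=0}^N\phi(\omega_i).
\]
We also have $\kappa\log m\to0$. So by \eqref{eq:Thetadensity}, the image of $\gamma|_{\Sigma_m}$ under $\omega\mapsto\omega_i$ is at most $2\gamma$ for $i<N$, and at most $m^{-2}\gamma$ for $i=N$. Taking norms,
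\begin{equation}\label{eq:hardy}
\|f\mathbf 1_{\Sigma_m}\|_2\le m^{-1}\|f\|_2+CNm^{-H}\cE(F)^{1/2}\le m^{-1}\|f\|_2+Cm^{-\eta}(\log m)\,\cE(F)^{1/2}.
\end{equation}

\emph{Step 3: the central set.} Fix a large $m_0\ge2$, so that $K:=K_{m_0}$ has positive measure and \eqref{eq:hardy} holds for all $m>m_0$. By Lemma \ref{lem:CM}, $K$ is bounded in $p$-variation on $[0,1]$, and this norm is dominated by $C\|\cdot\|$ on $\fh$. The Young solution map is Lipschitz on sets that are bounded in $p$-variation \citep[Chapter 10]{FV}. Hence $\Phi$ is Lipschitz on $K$ along $\fh$.

Since $K$ is convex, we can apply \eqref{eq:BrL} on the fibres with $\Psi=\frac12\|P_L\omega\|^2$, and then \eqref{eq:tail}. After subtracting a constant from $F$ so that $\int_Kf\,d\gamma=0$, we obtain $\|f\mathbf 1_K\|_2\le C\cE(F)^{1/2}$. We add \eqref{eq:hardy} over all powers of two $m>m_0$ and find $\|f\|_2\le\frac12\|f\|_2+C\cE(F)^{1/2}$. The theorem follows.
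\end{proof}

\subsection{QTCI}

We come to the main result.

\begin{thm}\label{thm:main}
Under Assumption \ref{asmp}, there is $C<\infty$ such that the law $\mu$ of the solution of \eqref{eq:fsde} satisfies
\[
\cW_2^2(\bP,\mu)\le C\,\cH(\bP|\mu)\quad\text{for every probability measure $\bP$ on $\cC^n$.}
\]
\end{thm}

\begin{rmk}\label{rmk:range}
For $H=1/2$ the conclusion is known \citep{Us}. For $H\in(1/4,1/2)$ it is false. Indeed, \citet{BG} show that for some $\psi\in C_b^\infty$ the rough integral $\int_0^1\psi(B^1)\,dB^2$ does not have a Gaussian tail. The process $(B^1,B^2,B^3+\int_0^\cdot\psi(B^1)\,dB^2)$ solves a uniformly elliptic equation, and its last coordinate at time $1$ has no Gaussian tail either. So \eqref{eq:Tq} fails for this process even with $q=1$.
\end{rmk}

\begin{rmk}
Ellipticity is used in Lemma \ref{lem:steer}, and time homogeneity in \eqref{eq:dilation}. We make no claim for degenerate or time-dependent coefficients, and we have not tracked the constant.
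\end{rmk}

\begin{proof}
Let $\bP=\rho\mu$ have finite entropy $\cH:=\cH(\bP|\mu)$. We also write $\rho$ for $\rho\circ\Phi$. Then $\cH=\int(\rho\log\rho-\rho+1)\,d\gamma$. The integrand is at least $c(\rho-1)^2$ where $\rho\le e$, and at least $c\rho\log\rho$ where $\rho>e$. Therefore
\begin{equation}\label{eq:entropy}
\int(\rho\mathbf 1_{\{\rho\le e\}}-1)^2\,d\gamma+\int_{\{\rho>e\}}\rho\log\rho\,d\gamma\le C\cH .
\end{equation}
Fix a large $m_0$. Draw $\omega$ from $\rho\gamma$, so that $x:=\Phi(\omega)$ has law $\bP$. When $\rho(\omega)>e$, let $k\ge1$ be the integer with $e^k<\rho(\omega)\le e^{k+1}$. Define $\omega'$ as follows.
\begin{enumerate}
\item If $\rho(\omega)\le e$, let $\omega':=\omega$.
\item Suppose $\rho(\omega)>e$, $\omega\in\Sigma_m$ with $m>m_0$, and some $\lambda\in\Lambda_m$ satisfies
\[
(1-\lambda)R^2/64\ge2k+5\log m .
\]
Take the largest such $\lambda$ and let $\omega':=\Theta_\lambda\omega$.
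\item In all other cases, draw $\omega'$ independently from $\gamma$.
\end{enumerate}
Let $\bP'$ be the law of $\Phi(\omega')$.

\emph{The distance from $\bP$ to $\bP'$.} In case (2) we have $1-\lambda\le C(k+\log m)R^{-2}$. The interval $[\lambda t,t]$ consists of at most $\lfloor m(1-\lambda)\rfloor$ full cells and two partial ones. By \eqref{eq:osc}, \eqref{eq:Thetaclose} and the Cauchy--Schwarz inequality,
\[
|\Phi(\omega')-x|_\infty\le C\kappa+CRm^{-1/2}\lfloor m(1-\lambda)\rfloor^{1/2}.
\]
If $k\le\log m$, then $m(1-\lambda)\le C\kappa^2\log m<1$ and the last term vanishes. If $k>\log m$, the last term is at most $CR\sqrt{1-\lambda}\le C\sqrt k$.

In case (3), either $\omega\in K_{m_0}$, or $\omega\in\Sigma_m$ and the choice $\lambda=1/2$ fails, which forces $R^2\le Ck$. In both situations $|x|_\infty\le C\sqrt k$ by \eqref{eq:osc}. Since $\mu$ has a finite second moment, cases (2) and (3) both give $\E[|\Phi(\omega')-x|_\infty^2\mid\omega]\le Ck\le C\log\rho(\omega)$. By \eqref{eq:entropy},
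\[
\cW_2^2(\bP,\bP')\le C\cH .
\]

\emph{The distance from $\bP'$ to $\mu$.} The law of $\omega'$ has a density $\rho'=\rho\mathbf 1_{\{\rho\le e\}}+\rho''$ with respect to $\gamma$, where $\rho''$ comes from cases (2) and (3). In case (2) the value of $\lambda$ depends only on $k$ and $m$. So \eqref{eq:Thetadensity} gives
\[
\rho''\le1+\sum_{k\ge1}\sum_{m>m_0}e^{k+1}e^{-2k}m^{-2}\le C .
\]
Also $\int\rho''d\gamma=\int_{\{\rho>e\}}\rho\,d\gamma\le C\cH$. Together with \eqref{eq:entropy}, these bounds give $\int(\rho'-1)^2d\gamma\le C\cH$. By Jensen's inequality, $\int(d\bP'/d\mu-1)^2d\mu\le C\cH$. Theorem \ref{thm:poincare} and Lemma \ref{lem:chi} then yield $\cW_2^2(\bP',\mu)\le C\cH$. We conclude by the triangle inequality.
\end{proof}

\subsubsection*{Tensorization}

The QTCI tensorizes and implies Gaussian concentration; see \citet{GL}. Theorem \ref{thm:main} therefore has the following consequence, which does not follow from the inequalities of order $q<2$.

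\begin{cor}
Let $X^{(1)},\dots,X^{(N)}$ be independent copies of $X$, and let $F:(\cC^n)^N\to\R$ be $1$-Lipschitz for the norm $(\sum_i|x^{(i)}|_\infty^2)^{1/2}$. Then $F(X^{(1)},\dots,X^{(N)})$ deviates from its mean by more than $r$ with probability at most $2e^{-r^2/C}$. Here $C$ is the constant of Theorem \ref{thm:main}, and it does not depend on $N$.
\end{cor}

\section{Adapted QTCI beyond scalar equations}\label{sec:adapted}

Consider the planar equation
\begin{equation}\label{eq:example}
dY_t=dB^1_t,\qquad dZ_t=(2+\sin Y_t)\,dB^2_t,\qquad Y_0=Z_0=0 .
\end{equation}
Two independent copies $(Y,Z)$ and $(\tilde Y,\tilde Z)$ together solve a diagonal system in $\R^4$ that satisfies Assumption \ref{asmp}.

\begin{thm}\label{thm:adapted}
For every $H\in(1/2,1)$, the law $\mu$ of $(Y,Z,\tilde Y,\tilde Z)$ satisfies the QTCI, but does not satisfy the AQTCI with any constant.
\end{thm}

\begin{rmk}
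Because of the long memory, some pasts leave $Z_1$ with a very large conditional variance. On such pasts we correlate the two copies at a bounded entropy cost. Under $\mu$ the copies are conditionally independent given any past, so a bicausal coupling cannot remove the correlation cheaply.
\end{rmk}

\begin{proof}
The QTCI is a case of Theorem \ref{thm:main}. For the second assertion, recall the Molchan--Golosov representation $B_t=\int_0^tK_H(t,r)\,dW_r$. Here $K_H>0$, and $W$ is a Brownian motion with the same augmented filtration $\cF$ as $B$ \citep{DU}. Since $B^2=\int(2+\sin Y)^{-1}dZ$, this is also the filtration of $(Y,Z)$.

\emph{Step 1: one copy.} Let $\xi:=\sin(W^1_1-W^1_{1/2})$, which is centred and independent of $\cF_{1/2}$. Put
\[
a:=\E[\xi Z_1\mid\cF_{1/2}],\qquad s:=\Var(Z_1\mid\cF_{1/2})^{1/2}.
\]
We claim that $a^2/(1+s)$ is not essentially bounded.

The covariance kernel $H(2H-1)|t-r|^{2H-2}$ of $dB^2$ is positive. So, given $W^1$, the variable $Z_1$ is centred Gaussian with variance at most $9$. Hence $\|s\|_{L^q}\le\|Z_1\|_{L^q}\le C\sqrt q$ for $q\ge2$. Gaussian regression given $W^1$ also shows that
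\[
\E[a\mid B^2_{1/2}]=B^2_{1/2}\int_0^1\E[\xi\sin B^1_t]\,w(t)\,dt,\qquad w(t):=2^{2H}H(2H-1)\int_0^{1/2}|t-r|^{2H-2}dr>0 .
\]
A centred Gaussian pair $(U,V)$ satisfies $\E[\sin U\sin V]=e^{-(\E U^2+\E V^2)/2}\sinh\E[UV]$. So $\E[\xi\sin B_t^1]$ is zero for $t\le1/2$ and positive for $t>1/2$. Thus $\E[a\mid B^2_{1/2}]$ is a nondegenerate Gaussian variable, and $\|a\|_{L^q}\ge c\sqrt q$. A bound $a^2\le C'(1+s)$ would give $cq\le C'(1+C\sqrt q)$ for all $q\ge2$, which is impossible. This proves the claim.

Fix $M\ge8$. The event $\{a^2\ge4M(1+s)\}$ has positive probability. So for some $\ell>0$, its intersection $E\in\cF_{1/2}$ with $\{\ell\le|a|\le2\ell\}$ has positive probability. On $E$,
\begin{equation}\label{eq:event}
|a|\ge\ell,\qquad s\le\ell^2/M,\qquad\ell^2\ge M .
\end{equation}

\emph{Step 2: two copies.} Tildes refer to the second copy, and $\cF$ now denotes the filtration of the whole system. Define
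\[
d\bP:=\big(1+\mathbf 1_{E\cap\tilde E}\,\xi\tilde\xi\big)\,d\mu .
\]
This is a probability measure that agrees with $\mu$ on $\cF_{1/2}$. It satisfies
\[
\cH(\bP|\mu)\le\int(d\bP/d\mu-1)^2\,d\mu\le\mu(E\cap\tilde E).
\]
Given $\cF_{1/2}$, each of $Z_1$ and $\tilde Z_1$ has the same law under $\bP$ as under $\mu$. On $E\cap\tilde E$, their conditional covariance under $\bP$ is $a\tilde a$.

Let $(X,X')$ be any bicausal coupling of $\bP$ and $\mu$. Condition on $\mathcal G:=\cF^X_{1/2}\vee\cF^{X'}_{1/2}$, and put $\Delta^2:=\E[|X-X'|_\infty^2\mid\mathcal G]$. By bicausality, the law of each process given $\mathcal G$ is its law given its own past. So the components $Z_1'$ and $\tilde Z_1'$ of $X'$ have conditional covariance $0$. Compare the two covariances using the Cauchy--Schwarz inequality and \eqref{eq:event}. On $\{X\in E\cap\tilde E\}$ this gives
\[
\ell^2\le|a\tilde a|\le\Delta(s+\tilde s)+\Delta^2\le2\Delta\ell^2/M+\Delta^2 .
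\]
Hence $\Delta\ge M/4$ or $\Delta^2\ge\ell^2/2$, and in both cases $\Delta^2\ge M/2$. It follows that
\[
\mathcal{AW}_2^2(\bP,\mu)\ge\frac M2\,\mu(E\cap\tilde E)\ge\frac M2\,\cH(\bP|\mu).
\]
Since $\mu(E\cap\tilde E)>0$ and $M$ is arbitrary, the AQTCI fails.
\end{proof}

\appendix
\section{}\label{sec:app}

\subsection{Cameron--Martin estimates}

\begin{proof}[Proof of Lemma \ref{lem:CM}]
For step functions $f$, the spectral representation of fBM reads $\E(\int f\cdot dB)^2=c_H\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$. By Plancherel's identity and duality, an absolutely continuous path $h$ with $h_0=0$ and $h'\in L^2$ satisfies
\[
\|h\|^2\le C\int|\widehat{h'}(\xi)|^2|\xi|^{2H-1}d\xi,
\]
and lies in $\fh$ if the right side is finite. For $h=\iota u$, a change of variables bounds the right side by
\[
Cm^{2H}\int_\R\Big|\sum_ju_je^{-ij\xi}\Big|^2|\xi|^{2H-1}\min(1,\xi^{-2})\,d\xi .
\]
Apply Parseval's identity on each period. Since $2H-3<-1$, the resulting series converges, and \eqref{eq:iota} follows.

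Next, let $\ell$ be a vector of finite linear combinations of point evaluations. If the covariance matrix of $\ell(B)$ has absolute row sums at most $s^2$, then $|\ell(h)|\le s\|h\|$ for $h\in\fh$. A single increment gives $|u_j(h)|\le m^{-H}\|h\|$. In each coordinate the increments are positively correlated, with row sums $\operatorname{Cov}(B^1_{t_j}-B^1_{t_{j-1}},B^1_1)\le2/m$. This gives $|u(h)|\le Cm^{-1/2}\|h\|$. The second differences
\[
s^l_i(\omega):=\omega_{(2i-1)/l}-\tfrac12\omega_{(2i-2)/l}-\tfrac12\omega_{2i/l},\qquad1\le i\le l/2,
\]
have covariances $O(l^{-2H}(1+|i-i'|)^{2H-4})$. Therefore $|s^l(h)|\le Cl^{-H}\|h\|$.

On $[0,1]$, the path $\beta(\omega)$ is the sum over $l>m$ and $i$ of tent functions with heights $s_i^l(\omega)$. For fixed $l$ the tents do not overlap, so the $p$-variation of their sum is at most twice the $\ell^p$ norm of the heights. Each cell contains $l/(2m)$ tents of level $l$. H\"older's and Minkowski's inequalities give
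\[
[\beta(\omega)]\le2\sum_{l>m}(l/m)^{\eta/2}\,|s^l(\omega)| .
\]
For $\omega=h$ this completes \eqref{eq:CM}. For $\omega\in G_m(3)$ we have $s^l(\omega)=s^l(P_l\omega)$, so $|s^l(\omega)|\le Cl^{-\eta}$ and $[\beta(\omega)]\le C\kappa$. The remaining bounds in \eqref{eq:good} follow from $u(\omega)=u(P_m\omega)$ and $[\omega]\le|u(\omega)|+[\beta(\omega)]$.
\end{proof}

\subsection{Steering across one cell}

Smoothness of the Young solution map is classical; see \citet{LL}. We need only its local form.

\begin{proof}[Proof of Lemma \ref{lem:steer}]
Continuous functions of finite $p$-variation form a Banach algebra. By Taylor's formula, composition with a $C_b^\infty$ function is smooth on this space, and its derivatives are bounded on sets where the $p$-variation seminorm is bounded. Since $p<2$, the Young integral is a bounded bilinear map. Thus the integral form of \eqref{eq:cell} is a smooth equation in $(\xi,x,u,\beta,\tau)$. At the point $\xi\equiv x$, $(u,\beta,\tau)=0$, its derivative in $\xi$ is the identity.

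By the implicit function theorem, $\xi$ is a smooth function of $(x,u,\beta,\tau)$ for $(u,\beta,\tau)$ near $0$. The neighbourhood and the bounds on the derivatives up to order three do not depend on $x$. This gives the first assertion. At $(x,0,0,0)$ the differential is
\[
\dot\xi_s=\dot x+\sigma(x)(s\dot u+\dot\beta_s)+s\dot\tau\,b(x).
\]
In particular $\partial_u\xi_1=\sigma(x)$ there, and this matrix has a uniformly bounded inverse. A second application of the implicit function theorem, again uniform in $x$, produces $\su$ and $\Xi$. Since $\dot\beta_1=0$, their differentials at $(x,x,0,0)$ are
\[
\dot\su=\sigma(x)^{-1}\big(\dot x'-\dot x-\dot\tau\,b(x)\big),\qquad\dot\Xi_s=(1-s)\dot x+s\dot x'+\sigma(x)\dot\beta_s .
\]
The bounds on the second derivatives now give \eqref{eq:steer}.
\end{proof}

\subsection{A transport--variance inequality}

Inequalities of the following type are due to \citet{Di} and \citet{Liu}. We include a proof that covers the path space.

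\begin{lem}\label{lem:chi}
Suppose that $\Var_\mu F\le C_P\cE(F)$ for all bounded Lipschitz $F$. Then every probability density $g$ satisfies $\cW_2^2(g\mu,\mu)\le4C_P\int(g-1)^2d\mu$.
\end{lem}

\begin{proof}
Let $\chi:=\int(g-1)^2d\mu$, which we may assume finite. For bounded Lipschitz $F$, set $F_0:=F$ and $F_t(x):=\inf_{x'}\{F(x')+|x-x'|_\infty^2/(2t)\}$. This function is bounded and Lipschitz in $(t,x)$. For each $x$ it satisfies $\partial_tF_t\le-\frac12|\nabla F_t|^2$ for all but countably many $t$ \citep[Theorem 3.5]{AGS}. Put $g_t:=(1-t)^2+(1-(1-t)^2)g$. Then $g_t\ge(1-t)^2$ and $\partial_tg_t=2(1-t)(g-1)$. So for almost every $t\in(0,1)$,
\[
\frac{d}{dt}\int F_t\,g_t\,d\mu\le-\tfrac12(1-t)^2\cE(F_t)+2(1-t)\sqrt{C_P\,\cE(F_t)\,\chi}\le2C_P\chi .
\]
Hence $\int F_1g\,d\mu-\int F\,d\mu\le2C_P\chi$. By Kantorovich duality, the supremum of the left side over $F$ is $\frac12\cW_2^2(g\mu,\mu)$.
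\end{proof}

\end{document}
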